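\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\M}{\mathscr{M}}
\newcommand{\Mh}{\widehat{\mathscr{M}}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Xh}{\widehat{\mathscr{X}}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ct}{\mathsf{t}}
\newcommand{\AdS}{\widetilde{AdS_n}}
\DeclareMathOperator{\Sp}{Sp}
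\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Algebraic holography determines the bulk spacetime\\ and its local observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an asymptotically anti-de Sitter spacetime, Rehren duality assigns to each
boundary diamond the algebra of a bulk wedge. We prove that, for an additive
local theory with the time-slice property and nonabelian local algebras, this
boundary net determines the points, topology, smooth structure and conformal
metric of the whole domain of outer communications. Under a weak form of Haag
duality it also determines the local bulk algebras, by an explicit formula. No
symmetry, energy condition or asymptotic simplicity is needed, and the theorem
holds inside each wedge separately. It follows that the boundary net can be
conformally covariant only if the bulk it sees is conformal to anti-de Sitter
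space. The construction uses commutants of wedge algebras as well as
intersections. We show that the earlier reconstruction by intersections alone
fails under its own hypotheses.
\end{abstract}

\section{Introduction}

A holographic description of a quantum theory should say which bulk observables
are localized where. If it is to have any bearing on gravity, it should also say
which spacetime they live in. In anti-de Sitter (AdS) space the first question is
addressed by Rehren duality \cite{rehren}. The algebra of a boundary diamond is
identified with that of a bulk wedge, and compact bulk regions are reached by
intersecting wedges. The second question does not arise there, since the geometry
is fixed in advance.

Ribeiro \cite{ribeiro,thesis} extended the correspondence between wedges and
diamonds to asymptotically AdS (AAdS) spacetimes. He assumed that all null
geodesics begin and end at infinity and contain conjugate points. His main
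conclusion is that every sufficiently small bulk diamond is an intersection of
wedges, from which he infers that an additive theory on a \emph{given} bulk can be
recovered from the boundary. We shall see that this conclusion needs to be
corrected: exact enveloping fails in every spacetime satisfying those hypotheses,
and in some of them the wedges do not even generate the topology.

Later work has approached the problem from several sides. Engelhardt and Horowitz
\cite{eh} showed that the cuts of infinity by bulk light cones determine the
conformal metric; see \cite{ef} for subregions, and \cite{klu,hu} for related
theorems on light observation sets. They extract the cuts from singularities of
correlators of perturbatively interacting fields, a procedure which misses a
shadow region around a static black hole. Sanches and Weinberg \cite{sw} use
entanglement wedges to recover local operators and causal structure. Their method
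covers the points which are intersections of such wedges, and in general it relies
on a conjecture to discard spurious points. Leutheusser and Liu \cite{ll} obtained
certain bulk diamonds from commutants of time-band algebras, and Engelhardt and Liu
\cite{el} treated more general boundary regions in a given geometry.

Here we prove that the boundary net determines both the conformal geometry and the
local algebras at \emph{every} point which can exchange signals with the boundary
(Theorem \ref{main} and Corollary \ref{unique}). The idea is to describe a
would-be bulk point by listing the wedges which contain it and those which are
spacelike to it. We intersect finitely many algebras from the first list with
finitely many commutants from the second. The lists come from an actual point
precisely when all these intersections are nonabelian.

Testing intersections of subspaces and of their complements is the strategy of the
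boundary control method in Riemannian inverse problems \cite{bk,akklt,belishev}.
There a time-independent metric supplies a preferred Cauchy surface. Our main new
step, Proposition \ref{separation}, builds a suitable Cauchy surface in an
arbitrary time-dependent spacetime. As far as we know, no reconstruction theorem
of this generality has been available.

Section \ref{sec2} fixes the geometric and algebraic assumptions. It shows that
they cover the spacetimes of \cite{ribeiro}, and verifies them for a free field.
Section \ref{sec3} first explains why wedges alone are insufficient, and then proves
the reconstruction theorem and a converse to Rehren's covariance statement.
Section \ref{sec4} discusses the limits of the result.

\section{\label{sec2}Rehren duality without asymptotic simplicity}

\subsection{Tools from causality theory with a boundary}

A \emph{completed spacetime} is a connected, smooth, time-oriented Lorentzian
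manifold $(\M,g)$ of dimension $n\geq3$ whose boundary $\I$ is nonempty, timelike
and totally geodesic. Its interior is denoted by $\Mh$. The conformal completion of
an AAdS spacetime $(\Mh,\widehat g=\Omega^{-2}g)$ is of this form for a suitable
$\Omega$ \cite[Section 2]{ribeiro}.

The relations $\ll$ and $\leq$, the sets $I^\pm$ and $J^\pm$, and inextendibility of
causal curves refer to $\M$. In particular, a causal curve which reaches $\I$ can
be continued. We write $J(A)=J^+(A)\cup J^-(A)$ and $A'=\M\setminus J(A)$. We call
$\M$ \emph{globally hyperbolic} if it is causal and all sets $J^+(x)\cap J^-(y)$ are
compact. A \emph{Cauchy time function} is a continuous function which increases
strictly from $-\infty$ to $+\infty$ along each inextendible future-directed causal
curve.

Since $\I$ is totally geodesic, the double of $\M$ across $\I$ has a $C^2$ metric.
Folding the double onto $\M$ preserves causal and timelike curves. Hence ordinary
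causality theory \cite{oneill,minreview} gives the following facts, the splitting
in (C3) being \cite[Theorem 1.1]{afs}.

\begin{itemize}
\item[(C1)] The relation $\ll$ is open. Either of $x\leq y\ll z$ and $x\ll y\leq z$
implies $x\ll z$.
\item[(C2)] If $x\not\ll y$, every causal curve from $x$ to $y$ is an unbroken null
geodesic. A geodesic either lies in $\I$, or meets $\I$ only at its endpoints and
does so transversally.
\item[(C3)] Let $\M$ be globally hyperbolic. Then $\leq$ is closed, and
$J^+(K)\cap J^-(L)$ is compact for compact $K,L$. Causal curves whose endpoints
converge to $x\neq y$ subconverge to a causal curve from $x$ to $y$. Moreover,
$\M\cong\R\times\Sigma$ and $g=-\beta\,d\ct^2+g_{\ct}$, where $\ct$ is a smooth
Cauchy time function with spacelike level sets $\Sigma_s=\{\ct=s\}$.
\end{itemize}

The bulk is \emph{asymptotically simple} if each maximal null geodesic of $\Mh$ has
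two endpoints on $\I$. This is a stronger requirement than global hyperbolicity of
$\M$, by the following variant of a theorem of Minguzzi \cite{minlines}.

\begin{lemma}\label{simple}
Let $\M$ be chronological, with $\Mh$ asymptotically simple and $\I$ conformal to
the Einstein static universe $\R\times S^{n-2}$. Then $\M$ is globally hyperbolic,
$\Sigma$ is compact, and $\M=I^+(\I)\cap I^-(\I)$.
\end{lemma}

\begin{proof}
We work in the double $N$, which is chronological. No achronal causal curve in $N$
is future- or past-inextendible. Indeed, such a curve would be a null geodesic. If
it lies in $\I$, it ceases to be achronal after passing an antipode. Otherwise it
crosses $\I$ again and again. Folding the piece between the first and third
crossings then gives a broken null geodesic with the same endpoints, against (C2).

Let $\gamma$ be an inextendible timelike curve, and suppose that
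$z\in\partial I^-(\gamma)$. From points of $I^-(\gamma)$ tending to $z$, draw timelike
curves which join $\gamma$ and then follow it. A limit curve is future-inextendible
and lies in the achronal set $\partial I^-(\gamma)$, which is impossible. So
$I^-(\gamma)=N$, and likewise $I^+(\gamma)=N$. Taking $\gamma\subset\I$ proves the
last assertion.

For fixed $p\in\I$, every such $\gamma$ meets both $I^-(p)$ and $I^+(p)$. Thus
$\partial I^+(p)$ is a Cauchy surface. If it were not compact, the achronal
geodesics from $p$ to a divergent sequence of its points would have a
future-inextendible achronal limit. Restricting to $\M$ finishes the proof.
\end{proof}

\emph{From now on $\M$ is a globally hyperbolic completed spacetime.} Horizons,
spacelike singularities and trapped null geodesics are allowed.

\begin{definition}
A \emph{window} is a nonempty connected open set $\D\subset\I$ such that
$\X\doteq I^+(\D)\cap I^-(\D)$ satisfies $\X\cap\I=\D$. We put $\Xh=\X\cap\Mh$.
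\end{definition}

A connected $\I$ is a window, and then $\X$ is the domain of outer communications.
Suppose that the bulk offers no causal shortcuts between boundary points, as is the
case in \cite{ribeiro} (see also \cite{gw}). Then every boundary diamond is a
window. In particular a Minkowski domain is a window, and $\Xh$ is the
corresponding Poincar\'e domain.

Fix a window. For $x\in\M$ set
\[
P_x=I^-(x)\cap\D,\qquad F_x=I^+(x)\cap\D .
\]
Closures and boundaries of sets $A\subset\D$ are taken in $\D$, and
$A^e=\D\setminus\overline A$. By (C1) and (C3), $\overline{F_x}=J^+(x)\cap\D$, and
$F_x$ is \emph{regular open}, that is, equal to the interior of its closure. The
\emph{cut} $\partial F_x$ meets each timelike curve in $\D$ at most once, so it has
measure zero. The corresponding statements hold for $P_x$. For regular open sets we
shall often use that
\begin{equation}\label{regular}
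A\not\subset B\quad\Longrightarrow\quad A\cap B^e\neq\varnothing .
\end{equation}

\subsection{Bulk theories and their boundary nets}

For $p,q\in\I$, define the \emph{wedge} and the \emph{co-wedge}
\[
\W_{p,q}=I^+(p)\cap I^-(q),\qquad
\V_{p,q}=\M\setminus\bigl(J^+(p)\cup J^-(q)\bigr).
\]
These sets are open and causally disjoint from each other. For $p,q\in\D$,
\begin{equation}\label{member}
x\in\W_{p,q}\iff(p,q)\in P_x\times F_x,\qquad
x\in\V_{p,q}\iff(p,q)\in P_x^e\times F_x^e .
\end{equation}

\begin{definition}\label{axioms}
A \emph{bulk theory} assigns to each open $\OO\subset\M$ a von Neumann algebra
$\fA(\OO)$ on a fixed Hilbert space, with $\fA(\varnothing)=\mathbb C1$ and the
following properties.
\begin{itemize}
\item[(A1)] \emph{Additivity:} $\fA(\bigcup_i\OO_i)=\bigvee_i\fA(\OO_i)$.
\item[(A2)] \emph{Locality:} the algebras of causally disjoint sets commute.
\item[(A3)] \emph{Time-slice property:} if $T$ is a Cauchy time function and
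$J(\OO)\cap\{T=0\}\subset\N$, with $\OO,\N$ open, then $\fA(\OO)\subset\fA(\N)$.
\item[(A4)] \emph{Nontriviality:} $\fA(\OO)$ is nonabelian if $\OO\neq\varnothing$.
\end{itemize}
The theory is \emph{weakly dual} if, in addition:
\begin{itemize}
\item[(A5)] For each $x\in\Mh$ and each open $\OO\ni x$ there is a compact
neighbourhood $K$ of $x$ with $\fA(K')'\subset\fA(\OO)$.
\end{itemize}
The \emph{boundary net} on $\D$ is the family $\fB(p,q)=\fA(\W_{p,q})$, $p,q\in\D$.
\end{definition}

A net given only on $\Mh$ is extended by $\fA(\OO)=\fA(\OO\cap\Mh)$. Since causal
curves continue past $\I$, (A3) includes the requirement that boundary conditions
have been imposed. Haag duality for small diamonds implies (A5). In the absence of
shortcuts, $\W_{p,q}$ is nonempty exactly when $p,q$ are the tips of a boundary
diamond, so $\fB$ is the net of \cite{rehren,ribeiro}.

The axioms can be satisfied on all the spacetimes of Lemma \ref{simple}, and also
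on black hole spacetimes such as Schwarzschild--AdS.

\begin{proposition}\label{free}
If $\Sigma$ is compact, the conformally coupled scalar field with Dirichlet
condition on $\I$ has a Fock representation in which it satisfies (A1)--(A5).
\end{proposition}

\begin{proof}
Let $\mathsf P=\Box_g-\frac{n-2}{4(n-1)}R_g$. We use the standard theory of the
Dirichlet--Cauchy problem \cite[Section 24.1]{hormander}. It is well posed for real
data in $\mathcal E=H^1_0(\Sigma)\oplus L^2(\Sigma)$ and compactly supported $L^2$
sources $f$, with causal propagation of supports. Let $Ef$ be the retarded minus the
advanced solution. Treating momenta as densities, the evolution between slices
preserves
\[
\sigma\bigl((u,\pi),(u',\pi')\bigr)=\int_\Sigma(u\pi'-u'\pi).
\]

The form $\sigma$ identifies the dual of $\mathcal E$ with $L^2\oplus H^{-1}$, so the
evolution is bounded there too. By interpolation it is bounded on
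$\mathcal K=D(\Delta^{1/4})\oplus D(\Delta^{1/4})^*$, where $\Delta>0$ is the Dirichlet
Laplacian of $\Sigma_0$. The same argument applies to multiplication by smooth
functions. The map $(u,\pi)\mapsto\Delta^{1/4}u+i\Delta^{-1/4}\pi$ identifies
$\mathcal K$ with $L^2(\Sigma_0,\mathbb C)$, and $\sigma$ with the imaginary part of
the scalar product.

Let $\mathcal K(\OO)\subset\mathcal K$ be the closed real span of the data at $\ct=0$
of all $Ef$ with $\supp f\subset\OO$. Let $\fA(\OO)$ be generated by the
corresponding Weyl operators on Fock space. By density in $L^2$, it suffices to take
$f\in C_c^\infty(\OO\cap\Mh)$. Partitions of unity give (A1), and Green's identity
gives (A2).

Suppose that a finite-energy solution $u$ is supported in $J(L)$, with $L$ compact,
and that $J(L)\cap\{T=0\}\subset\N$. The slabs $\{|T|\leq\epsilon\}$ are compact, so
$J(L)\cap\{|T|\leq\epsilon\}\subset\N$ for small $\epsilon$. Choose a smooth $\chi$
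equal to $0$ on $\{T\leq-\epsilon/2\}$ and to $1$ on $\{T\geq\epsilon/2\}$. Then
$f=\mathsf P(\chi u)$ is an $L^2$ function with compact support in $\N$, and $Ef=u$.
This proves (A3). It also shows that data in $\mathcal E$ on any $\Sigma_s$, supported
in $\N$, define an element of $\mathcal K(\N)$. This gives (A4).

For (A5), let $x\in\Sigma_s$ and describe elements of $\mathcal K$ by their data on
$\Sigma_s$. Choose $K$ so small that $J(K)\cap\Sigma_s\subset\OO$. Let
$\zeta\in C^\infty(\Sigma_s)$ be supported in $\OO$ and equal to $1$ near
$J(K)\cap\Sigma_s$. By Araki's theorem \cite{araki}, $\fA(K')'$ is generated by the
Weyl operators of the vectors $\xi$ which are $\sigma$-orthogonal to
$\mathcal K(K')$. For such a $\xi$ and all $\xi'\in\mathcal E$,
\[
\sigma((1-\zeta)\xi,\xi')=\sigma(\xi,(1-\zeta)\xi')=0 ,
\]
so $\xi=\zeta\xi$. If $\xi_j\in\mathcal E$ tend to $\xi$ in $\mathcal K$, then
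$\xi=\lim\zeta\xi_j\in\mathcal K(\OO)$.
\end{proof}

\section{\label{sec3}What the boundary net knows about the bulk}

\subsection{Envelopes (why wedges alone fail)}

We say that a spacetime is \emph{focusing} if it is as in Lemma \ref{simple} and
every maximal null geodesic of $\Mh$ contains a pair of conjugate points. These are
the causal hypotheses of \cite{ribeiro}. The identity asserted in
\cite[Section 3.2]{ribeiro} expresses each sufficiently small diamond
$\OO_{x,y}=I^+(x)\cap I^-(y)$ as an intersection of wedges.

\begin{proposition}\label{noenvelope}
In a focusing spacetime, let $y\in\Mh$ precede a pair of conjugate points on a null
geodesic $\gamma$. For every $x\ll y$, however close to $y$, the intersection of all
wedges containing $\OO_{x,y}$ has points outside $J^-(y)$.
\end{proposition}

\begin{proof}
Take $\D=\I$. The cut $\partial F_y$ is achronal and meets each timelike generator
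of $\I$. It is therefore a compact Lipschitz graph over $S^{n-2}$. Choose
$z\in\gamma$ slightly before $y$, so that $x\ll z$ and $z\not\ll y$.

Let $q\in\partial F_y$. If $z\not\ll q$, then (C2), applied to a causal curve from $z$
through $y$ to $q$, shows that $q$ is the future endpoint of $\gamma$. But then the
conjugate points give $y\ll q$, a contradiction. Hence $z\ll q$. By compactness, an
open neighbourhood $U\subset I^+(x)$ of $z$ lies in $I^-(q)$ for all
$q\in\partial F_y$, and so for all $q\in\overline{F_y}$.

A wedge $\W_{p,q}\supset\OO_{x,y}$ has $p\leq x$ and $y\leq q$, so it contains $U$.
The points of $U\cap I^+(z)$ lie outside $J^-(y)$.
\end{proof}

The step of \cite{ribeiro} which breaks down is the assertion that each point of the
edge of a small diamond maximizes some Fermat potential. This would require every
null geodesic leaving the future tip to remain achronal up to infinity. One might
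still hope that wedges localize approximately. This too is false.

\begin{proposition}\label{star}
For every $n\geq3$ there is a static, spherically symmetric, focusing AAdS spacetime
obeying the null energy condition, with the following property. There are a point
$o\in\Mh$ and a nonempty open set $U$, causally disjoint from a neighbourhood of
$o$, such that every wedge containing $o$ contains $U$.
\end{proposition}

\begin{proof}
Put $k=n-3$. Let $\chi(r)$ be smooth, equal to $-1$ for $r\leq1$ and to $0$ for
$r\geq2$, with $\chi'>0$ in between. For $a,\eta>0$ consider
\begin{gather*}
\widehat g=-e^{2\eta\chi}f\,dt^2+\frac{dr^2}{f}+r^2d\omega^2,\\
f=1+r^2-h,\qquad h=\frac{r^2}{(r^2+a^2)(1+a^2r^2)^{k/2}} .
\end{gather*}
This metric is smooth on $\R\times\R^{n-1}$. With $z=1/r$ and $r\geq2$ we have
$z^2\widehat g=-\psi\,dt^2+\psi^{-1}dz^2+d\omega^2$, where $\psi=1+z^2(1-h)$ is
smooth in $z$. So $\I$ is a totally geodesic Einstein static universe.

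As $a\to0$, $f\to r^2$ for each $r>0$. By Fatou's lemma we can fix $a$ so that the
light travel time from the centre to $\I$ satisfies, for all $\eta$,
\begin{equation}\label{depth}
d\doteq\int_0^\infty e^{-\eta\chi}\frac{dr}{f}\geq\int_0^\infty\frac{dr}{f}>\pi+2 .
\end{equation}
We shall then take $\eta$ small.

A null geodesic of energy $\varepsilon$ and angular momentum $j$ obeys
$\dot r^2=e^{-2\eta\chi}(\varepsilon^2-j^2V)$, where $V=e^{2\eta\chi}f/r^2$. With
$v=a^2r^2$, Bernoulli's inequality gives
\[
2h-rh'=h\Bigl(\frac{2r^2}{r^2+a^2}+\frac{kv}{1+v}\Bigr)
<2\,\frac{1+(1+k/2)v}{(1+v)^{1+k/2}}\leq2 .
\]
Thus $(f/r^2)'=(2h-rh'-2)/r^3<0$, and for small $\eta$ we have $V'<0$ everywhere. Also
$V\to1$ at infinity. Every null geodesic is therefore complete and has two
endpoints on $\I$.

For $\eta=0$ the energy density is a positive constant times
\[
\rho=\frac{kh+rh'}{r^2}
=\frac{(1+a^2r^2)^{-k/2}}{r^2+a^2}
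\Bigl(\frac{2a^2}{r^2+a^2}+\frac{k}{1+a^2r^2}\Bigr),
\]
and $\rho'<0$ for $r>0$. For general $\eta$, a null vector
$\ell=e_t+\cos\vartheta\,e_r+\sin\vartheta\,e_\omega$ in an orthonormal frame has
\[
\widehat{\mathrm{Ric}}(\ell,\ell)=\frac{(n-2)\eta\chi'f}{r}\cos^2\vartheta
+b\sin^2\vartheta .
\]
Here $b=-r\rho'/2$ outside $[1,2]$, and $b=-r\rho'/2+O(\eta)$ on $[1,2]$. For small
$\eta$ this expression is nonnegative, and it is positive somewhere on each null
geodesic. Together with completeness, this yields a pair of conjugate points on
each of them \cite[Chapter 12]{bee}. Both $\rho$ and $r\rho'$ are $z^{n+1}$ times
smooth functions of $z$, so the stress tensor has the decay required in
\cite{ribeiro}.

Let $o$ be the centre at $t=0$. If $o\in\W_{p,q}$, then $t(p)<-d$ and $t(q)>d$. Let $U$
consist of the bulk points with $|t|<1$ whose radial light travel time to $\I$ is
less than $1$. Going radially and then along $\I$, a signal from any point of $U$
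reaches every generator of $\I$ before $t=\pi+2$. By \eqref{depth} and time
reflection, $U\subset\W_{p,q}$. Finally, light needs a time greater than $d-1>\pi+1$
to go from the centre to $U$, which gives causal disjointness.
\end{proof}

In these spacetimes the intersection of all wedge algebras around $o$ contains the
nonabelian algebra $\fA(U)$. Defining bulk algebras by intersections of wedge
algebras thus violates locality. That the cuts of one point can lie between those of
a spacelike separated point was observed for black holes in \cite{eh}.

\subsection{Cuts (bulk-to-boundary)}

We return to an arbitrary window $\D$. The facts that cuts distinguish points, that
arrival times give coordinates, and that an open set of null directions fixes the
conformal metric go back to \cite{eh,ef,klu,hu}. We prove them in the form we need,
without any regularity assumption on the cuts.

A \emph{contact} for an open set $F\subset\D$ is a pair $(q,S)$, where $S$ is a smooth
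hypersurface of $\D$ disjoint from $F$, and $q\in S\cap\partial F$. For $x\in\X$, both
$F_x$ and $F_x^e\supset P_x$ are nonempty. So $\partial F_x$ disconnects $\D$, and in
particular it is infinite. Moreover $F_x$ has a contact. To find one, work in a chart
around a point of the cut, and enlarge a ball centred at a nearby point of $F_x^e$
until it touches $\overline{F_x}$.

\begin{lemma}\label{inject}
Let $x\in\X$, and let $(q,S)$ be a contact for $F_x$.
\begin{enumerate}
\item[(i)] If $x\neq q$, there is exactly one causal curve from $x$ to $q$. It is a null
geodesic orthogonal to $S$, whose direction at $q$ depends only on $T_qS$. If
$x\in\Xh$, then $S$ is spacelike near $q$.
\item[(ii)] Each of the maps $x\mapsto F_x$ and $x\mapsto P_x$ is injective on $\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (C2), a causal curve from $x$ to $q$ is a null geodesic. Let $\ell$ be its
tangent at $q$. If some $w\in T_qS$ had $g(\ell,w)<0$, a curve in $S$ with initial
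tangent $w$ would enter the chronological future of a nearby point of the geodesic.
It would then enter $F_x$. Hence $\ell\perp T_qS$.

Write $\ell=\ell^\top+a\nu$, with $\nu$ the outward unit normal of $\I$. The
future-directed causal vector $\ell^\top$ spans the orthogonal complement of $T_qS$
in $T_q\I$. Also $a\geq0$ and $a^2=-g(\ell^\top,\ell^\top)$. This fixes $\ell$ up to
scale. If $x\in\Xh$, then $a>0$ by (C2), so $\ell^\top$ is timelike and $T_qS$ is
spacelike.

(ii) Let $F_x=F_y$. If $x,y\in\D$, then $x\in\overline{F_y}$ and $y\in\overline{F_x}$,
so $x=y$ by causality. Otherwise (i) places $x$ and $y$ on one null geodesic
$\gamma\not\subset\I$. Suppose that $x\neq y$, say with $x\leq y$. For any
$q'\in\partial F_x$, follow $\gamma$ from $x$ to $y$ and then a causal curve to $q'$. By
(C2) the result is an unbroken geodesic, so $q'$ lies on the maximal extension of
$\gamma$. But this geodesic meets $\I$ at most twice, and the cut is infinite. The
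argument for $P_x$ is the time reverse.
\end{proof}

Let $x\in\Xh$, and let $(q,S)$ be a contact for $F_x$. Choose a coordinate box
$(t,\theta)$ in $\D$ centred at $q$, with $\partial_t$ future-directed and timelike.
The \emph{Fermat potential}, in the terminology of \cite{ribeiro}, is
\[
\tau(y,\theta)=\inf\{t:(t,\theta)\in F_y\}.
\]
For small $\epsilon>0$, the conditions $y\ll(\epsilon,\theta)$ and
$y\not\leq(-\epsilon,\theta)$ are open and hold at $(x,0)$. So $\tau$ is continuous at
$(x,0)$, and nearby $(\tau(y,\theta),\theta)\in\partial F_y$.

\begin{lemma}\label{smooth}
The function $\tau$ is smooth near $(x,0)$. As $\theta$ ranges over any small
neighbourhood of $0$, the covectors $d_y\tau(x,\theta)$ are nonzero and null, and their
multiples contain an open piece of the null cone of $T^*_x\M$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to\M$ be the geodesic of Lemma \ref{inject}, run from $q$ to $x$.
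Extend $g$ smoothly a little beyond $\I$. There is no focal point of $S$ on
$\gamma|_{(0,1)}$. Otherwise a small variation of $\gamma$ would be a timelike curve
between $S$ and $x$ \cite[Proposition 10.48]{oneill}. It would stay in $\M$ by
transversality, contradicting $S\cap F_x=\varnothing$.

We claim that $x$ is not conjugate to $q$. In a parallel orthonormal frame of
$\dot\gamma^\perp/\dot\gamma$, the Jacobi equation reads $Y''+RY=0$ with $R$ symmetric.
Let $A$ be the matrix solution associated with $S$. Then $A(0)=1$, $A'(0)$ is
symmetric, and $A$ is invertible on $[0,1)$. The solution with $B(0)=0$ and $B'(0)=1$
is
\[
B=AH,\qquad H(\lambda)=\int_0^\lambda(A^TA)^{-1}.
\]
Since $H$ is positive and increasing, $H^{-1}$ stays bounded as $\lambda\to1$. So
$w^TB(1)=0$ implies $w^TA(1)=\lim w^TBH^{-1}=0$. The columns of $A$ and $B$ span all
solutions, and therefore $w=0$. Thus $B(1)$ is invertible, as claimed.

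Put $v=-\dot\gamma(1)$. By the claim, the equation $z=\exp_yw$ has a unique smooth
solution $w(y,z)$ near $v$, for $(y,z)$ near $(x,q)$. Let $\Gamma=\frac12g(w,w)$. By
the Gauss lemma, $d_y\Gamma=-g(w,\cdot)$ and
$\partial_t\Gamma(x,q)=-g(\dot\gamma(0),\partial_t)\neq0$. Hence
$\Gamma(y,(t,\theta))=0$ defines a smooth function $t=\tilde\tau(y,\theta)$. Its
differential $d_y\tilde\tau$ is a nonzero multiple of the null covector $g(w,\cdot)$.
All null geodesics from $x$ with direction close to $v$ cross $\I$ near $q$, so all
these directions occur.

It remains to show that $\tau=\tilde\tau$. Let $(y_j,\theta_j)\to(x,0)$ and
$z_j=(\tau(y_j,\theta_j),\theta_j)$, so that $z_j\to q$. By (C2), there is a null
geodesic from $y_j$ which first meets $\I$ at $z_j$. By (C3) and the uniqueness in
Lemma \ref{inject}(i), these geodesics converge to $\gamma$. Their initial directions
then converge, and by transversality so do their exit parameters. Thus
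$z_j=\exp_{y_j}w_j$ with null vectors $w_j\to v$, and $\Gamma(y_j,z_j)=0$ for large $j$.
\end{proof}

We say that two completed spacetimes \emph{share a window} if windows in them are
identified by a conformal diffeomorphism preserving time orientation.

\begin{proposition}\label{conformal}
Let $\M_1$ and $\M_2$ share a window. A homeomorphism $\Phi:\Xh_1\to\Xh_2$ with
$F_{\Phi(x)}=F_x$ for all $x$ is a smooth conformal diffeomorphism preserving time
orientation.
\end{proposition}

\begin{proof}
A contact depends only on the set $F_x$. So we can use the same contact and the same
coordinates for $x$ and $\Phi(x)$, and then $\tau_1(y,\theta)=\tau_2(\Phi(y),\theta)$.

As $n\geq3$, each half of the null cone is a connected analytic manifold. A
homogeneous polynomial vanishing on an open piece of the cone therefore vanishes on
all of it. In particular, such a piece spans the cotangent space. By Lemma
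\ref{smooth}, suitable functions $\tau_2(\cdot,\theta_1),\dots,\tau_2(\cdot,\theta_n)$,
with all $\theta_i$ close to $0$, form a chart at $\Phi(x)$. In this chart the
components of $\Phi$ are the smooth functions $\tau_1(\cdot,\theta_i)$. By symmetry,
$\Phi^{-1}$ is smooth too.

The covectors $d_y\tau_1(x,\theta)$ are null for both $g_1$ and $\Phi^*g_2$. So the two
metrics have the same null cones and are conformal. Time orientation is preserved
because Fermat potentials increase towards the future.
\end{proof}

\subsection{The spectrum of the net (boundary-to-bulk)}

The next definition uses only the window and the algebras $\fB(p,q)$.

\begin{definition}\label{spectrum}
A \emph{candidate} is a pair $(P,F)$ of disjoint, nonempty, regular open subsets of
$\D$. A \emph{test} is a pair $\alpha=(\alpha_+,\alpha_-)$ of finite subsets of
$\D\times\D$ with $\alpha_+\neq\varnothing$. The candidate \emph{passes} the test if
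$\alpha_+\subset P\times F$ and $\alpha_-\subset P^e\times F^e$. Put
\[
\fC_\alpha=\bigcap_{(p,q)\in\alpha_+}\fB(p,q)\ \cap\bigcap_{(p,q)\in\alpha_-}\fB(p,q)' .
\]
The \emph{spectrum} $\Sp\fB$ is the set of candidates such that $\fC_\alpha$ is
nonabelian for every test $\alpha$ which they pass. Its topology is generated by the
sets $[\alpha]=\{c\in\Sp\fB:c\text{ passes }\alpha\}$.
\end{definition}

In the bulk, a test defines two causally disjoint open sets,
\[
\UU_\alpha=\bigcap_{\alpha_+}\W_{p,q}\cap\bigcap_{\alpha_-}\V_{p,q}\subset\X,\qquad
\N_\alpha=\bigcup_{\alpha_+}\V_{p,q}\cup\bigcup_{\alpha_-}\W_{p,q}.
\]
For $x\in\X$ the pair $c_x=(P_x,F_x)$ is a candidate. By \eqref{member}, it passes
$\alpha$ exactly when $x\in\UU_\alpha$. From (A1) and (A2) we get
\begin{equation}\label{sandwich}
\fA(\UU_\alpha)\subset\fC_\alpha\subset\fA(\N_\alpha)' .
\end{equation}
No duality for wedges is used here.

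\begin{lemma}\label{basis}
The sets $\UU_\alpha$ form a basis of the topology of $\X$.
\end{lemma}

\begin{proof}
Let $\OO$ be an open neighbourhood of $x\in\X$, and fix $(p_0,q_0)\in P_x\times F_x$.
The set $Z=(J^+(p_0)\cap J^-(q_0))\setminus\OO$ is a compact subset of $\X$. For
$y\in Z$ we have $F_y\neq F_x$, so by \eqref{regular} one of two cases occurs.

If there is $q\in F_x\cap F_y^e$, then $\W_{p_0,q}$ contains $x$ and misses the
neighbourhood $\M\setminus J^-(q)$ of $y$. If there is $q\in F_x^e\cap F_y$, then
$\V_{q_0,q}$ contains $x$ and misses the neighbourhood $I^-(q)$ of $y$. Finitely many
of these neighbourhoods cover $Z$. The corresponding pairs, together with
$(p_0,q_0)\in\alpha_+$, form a test with $x\in\UU_\alpha\subset\OO$.
\end{proof}

A small $\UU_\alpha$ does not by itself make $\fC_\alpha$ small, because an
intersection of algebras can exceed the algebra of the intersection. We shall use the
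second inclusion in \eqref{sandwich} instead. For this, $\N_\alpha$ has to cover
almost all of a Cauchy surface.

\begin{proposition}\label{separation}
Let $c=(P,F)$ be a candidate. If $c=c_x$ for some $x\in\X$, let $\OO$ be any open
neighbourhood of $x$. Otherwise let $\OO=\varnothing$. Then there are a test $\alpha$
passed by $c$ and a Cauchy time function $T$ on $\M$ such that
\[
\{T=0\}\subset\OO\cup\N_\alpha .
\]
\end{proposition}

\begin{proof}
We adapt Geroch's volume functions \cite{geroch}, using measures which live on the
boundary and are tuned to $c$.

\emph{Step 1: the measures.} By Lemma \ref{inject}(ii), at most one $y_1\in\X$ has
$P_{y_1}=P$. Choose a finite measure $\mu^+$ on $\D$ with positive continuous density.
If $y_1$ exists and $F_{y_1}\neq F$, we arrange that $\mu^+(F_{y_1})\neq\mu^+(F)$. This
is possible by \eqref{regular}, since we can add a bump supported in one of the two
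sets and disjoint from the other. Choose $\mu^-$ in the time-reversed way, and
normalize so that $\mu^-(P)=\mu^+(F)=1$. Define
\[
G(y)=\mu^-(P_y)-\mu^+(F_y),\qquad y\in\M .
\]
This function is bounded, and nondecreasing along future-directed causal curves. If
$y_j\to y$, the indicator functions of $F_{y_j}$ converge to that of $F_y$ off the null
set $\partial F_y$, by (C1) and (C3). The same holds for the pasts, so $G$ is
continuous.

\emph{Step 2: the zeros of $G$ are separated from $c$.} Let $y\in\X\setminus\OO$ with
$G(y)=0$, and put $m=\mu^-(P_y)=\mu^+(F_y)$. If $P_y=P$, then $m=1$, and the choice of
$\mu^+$ forces $F_y=F$. This would give $c_y=c$ and $y\in\OO$. Hence $P_y\neq P$, and
likewise $F_y\neq F$.

By \eqref{regular}, a proper inclusion of regular open sets strictly increases the
measure. So if $m\geq1$, then $P_y\not\subset P$ and $F_y\not\subset F$. By
\eqref{regular} and \eqref{member},
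\[
y\in\W_{p,q}\quad\text{for some }(p,q)\in P^e\times F^e .
\]
If $m\leq1$, then $P\not\subset P_y$ and $F\not\subset F_y$, and so
\[
y\in\V_{p,q}\quad\text{for some }(p,q)\in P\times F .
\]
In either case $y\in\N_\alpha$ for a test $\alpha$ passed by $c$.

\emph{Step 3: compactness.} Fix $(p_0,q_0)\in P\times F$. Choose $\kappa>0$ with
$\mu^-(P_{p_0})\geq2\kappa$ and $\mu^+(F_{q_0})\geq2\kappa$. Choose a compact
$L\subset\D$ containing $p_0$ and $q_0$, with $\mu^\pm(\D\setminus L)<\kappa$. Then
$Q=J^+(L)\cap J^-(L)$ is a compact subset of $\X$. A point $y\in J^+(p_0)\setminus Q$
has $P_y\supset P_{p_0}$ and $F_y\cap L=\varnothing$. Together with the time-reversed
statement, this gives
\begin{equation}\label{outside}
\begin{aligned}
G&>\kappa,&\ct&\geq\ct(p_0)&&\text{on }J^+(p_0)\setminus Q,\\
G&<-\kappa,&\ct&\leq\ct(q_0)&&\text{on }J^-(q_0)\setminus Q.
\end{aligned}
\end{equation}
By Step 2, finitely many sets $\N_\alpha$ cover the compact set
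$(Q\cap\{G=0\})\setminus\OO$. Merge these tests into one test $\alpha$, and include
$(p_0,q_0)$ in $\alpha_+$. Then $c$ passes $\alpha$.

\emph{Step 4: the time function.} For $\delta>0$, the function $T=G+\delta\ct$ is a
Cauchy time function, because $G$ is continuous, bounded and nondecreasing. On the
compact set $Q\setminus(\OO\cup\N_\alpha)$ the function $G$ has no zero, so neither has
$T$ for small $\delta$. Outside $Q$, for small $\delta$, \eqref{outside} confines the
zeros of $T$ to $\V_{p_0,q_0}\subset\N_\alpha$.
\end{proof}

\begin{theorem}[Reconstruction]\label{main}
Let $\fA$ be a bulk theory on a globally hyperbolic completed spacetime, and let $\fB$
be its boundary net on a window $\D$.
\begin{enumerate}
\item[(i)] The map $x\mapsto(P_x,F_x)$ is a homeomorphism of
$\X=I^+(\D)\cap I^-(\D)$ onto $\Sp\fB$. It takes $\UU_\alpha$ to $[\alpha]$.
\item[(ii)] For each $x\in\X$ and each compact neighbourhood $K$ of $x$, there is a test
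$\alpha$ with $x\in\UU_\alpha\subset K$ and
$\fA(\UU_\alpha)\subset\fC_\alpha\subset\fA(K')'$.
\item[(iii)] Suppose that $\fA$ is weakly dual, and identify $\X$ with $\Sp\fB$. Then,
for every open $\OO\subset\Xh$,
\begin{equation}\label{formula}
\fA(\OO)=\bigvee_{\substack{L\subset\OO\\ L\text{ compact}}}\ \
\bigcap_{L\subset[\alpha_1]\cup\dots\cup[\alpha_m]}
\bigl(\fC_{\alpha_1}\vee\dots\vee\fC_{\alpha_m}\bigr),
\end{equation}
where the intersection runs over all finite covers of $L$ by sets $[\alpha]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $c_x$ passes $\alpha$, then $\UU_\alpha\neq\varnothing$. So $\fC_\alpha$ is
nonabelian by \eqref{sandwich} and (A4), and $c_x\in\Sp\fB$.

Now let $c$ be a candidate which is not of the form $c_x$. By Proposition
\ref{separation} and (A3), it passes a test with $\fA(\N_\alpha)=\fA(\M)$. Since
$\alpha_+\neq\varnothing$, we have $\fC_\alpha\subset\fA(\M)$. By \eqref{sandwich},
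$\fC_\alpha$ lies in the centre of $\fA(\M)$, so $c\notin\Sp\fB$.

The map is therefore onto. It is injective by Lemma \ref{inject}, takes $\UU_\alpha$ to
$[\alpha]$ by \eqref{member}, and is a homeomorphism by Lemma \ref{basis}.

(ii) Apply Proposition \ref{separation} to $c_x$ with $\OO=\inter K$. As $J(K')$ misses
$K$, we have $J(K')\cap\{T=0\}\subset\N_\alpha$. So $\fA(K')\subset\fA(\N_\alpha)$ by
(A3), and \eqref{sandwich} gives the inclusions. By Lemma \ref{basis} we can enlarge
$\alpha$ so that $x\in\UU_\alpha\subset K$, and this only decreases $\fC_\alpha$.

(iii) By \eqref{sandwich} and (A1), the intersection attached to $L$ contains
$\fA(\inter L)$. By (A1) again, the right side of \eqref{formula} contains $\fA(\OO)$.
Conversely, (A5) and (ii) give for each $x\in L$ a test with $x\in[\alpha]$ and
$\fC_\alpha\subset\fA(\OO)$. Finitely many of these cover $L$. So the intersection
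attached to $L$ is contained in $\fA(\OO)$.
\end{proof}

\begin{corollary}[Uniqueness of the bulk]\label{unique}
Let $\fA_1,\fA_2$ be bulk theories on spacetimes $\M_1,\M_2$ which share a window $\D$.
Suppose that a unitary $U$ satisfies $U\fB_1(p,q)U^*=\fB_2(p,q)$ for all $p,q\in\D$.
Then there is a homeomorphism $\Phi:\X_1\to\X_2$ which is the identity on $\D$ and
restricts to a smooth, time-orientation preserving conformal diffeomorphism
$\Xh_1\to\Xh_2$. If both theories are weakly dual, then
\[
U\fA_1(\OO)U^*=\fA_2(\Phi(\OO))\qquad\text{for all open }\OO\subset\Xh_1 .
\]
\end{corollary}

\begin{proof}
The two spectra coincide, so Theorem \ref{main}(i) gives a homeomorphism with
$c_{\Phi(x)}=c_x$. By causality, $\overline{P_x}\cap\overline{F_x}$ equals $\{x\}$ if
$x\in\D$ and is empty otherwise. Hence $\Phi$ fixes $\D$ and maps $\Xh_1$ onto $\Xh_2$.
Now apply Proposition \ref{conformal} and formula \eqref{formula}.
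\end{proof}

By Lemma \ref{simple}, the choice $\D=\I$ recovers the entire bulk in the setting of
\cite{ribeiro}, including the spacetimes of Proposition \ref{star}. For a black hole it
recovers the exterior all the way to the horizon. If $\D$ is a Minkowski domain, the
algebras of ordinary double cones recover the Poincar\'e domain.

It was suggested in \cite[Section 4]{ribeiro} that bulk gravity should appear on the
boundary either as a failure of positivity of the energy or as a breaking of conformal
symmetry. For the theories of Definition \ref{axioms} we can now show that the second
always occurs. Let $\mathsf G$ be the identity component of the isometry group of the
universal cover $\AdS$, acting conformally on the Einstein static universe.

\begin{corollary}[Converse of Rehren's covariance]\label{converse}
Let $\D=\I$ be conformal to the Einstein static universe, and let $\fB$ be the boundary
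net of a bulk theory. Suppose that for each $\phi\in\mathsf G$ there is a unitary
$U_\phi$ with $U_\phi\fB(p,q)U_\phi^*=\fB(\phi p,\phi q)$ for all $p,q$. Then $\Xh$ is
conformally diffeomorphic to $\AdS$. In particular, this never happens in a focusing
spacetime.
\end{corollary}

\begin{proof}
The group $\mathsf G$ preserves $\Sp\fB$. So it acts on $\Xh$, with
$F_{\phi x}=\phi F_x$. Let $x\in\Xh$, and let $(q,S)$ be a contact for $F_x$. The points
of $\I$ which are causally disjoint from $q$ within $\I$ form a copy of Minkowski space,
with $q$ as its spacelike infinity. Its translations $\phi$ belong to $\mathsf G$, fix
$q$, and act trivially on $T_q\I$.

Thus $(q,\phi S)$ is a contact for $F_{\phi x}$ with the same tangent space as $S$. By
Lemma \ref{inject}(i), all the points $\phi x$ lie on a single null geodesic. The
translates of $F_x$ are therefore totally ordered by inclusion.

By Lemma \ref{smooth}, the cut $\partial F_x$ is smooth near $q$. It is tangent to $S$ at
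$q$, hence spacelike nearby, and so it enters the Minkowski space. There $F_x$ is a
nonempty proper future set, of the form $\{y^0>u(\mathbf y)\}$ with $u$ Lipschitz. The
total ordering says that $u(\cdot+\mathbf v)-u-s$ never changes sign, for any
$\mathbf v$ and $s$. So each $u(\cdot+\mathbf v)-u$ is constant, and $u$ is affine.

The graph of $u$ is a spacelike hyperplane, since part of it is spacelike. Its closure in
$\I$ is the image of a constant-time sphere under an element of $\mathsf G$. This closure
is a Cauchy surface of $\I$ contained in $\partial F_x$, so $F_x$ is its future. The sets
of this form make up one $\mathsf G$-orbit, and they are exactly the sets $F_z$ with
$z\in\AdS$. By Lemma \ref{inject}(ii) we obtain a bijection $\Phi:\Xh\to\AdS$ with
$F_{\Phi(x)}=F_x$.

To see that $\Phi$ is continuous, let $x_j\to x$, and pick $q_1\in F_x$ and
$q_2\in F_x^e$. Eventually $\Phi(x_j)\in I^-(q_1)\setminus J^-(q_2)$, a relatively compact
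subset of the completion of $\AdS$. Any limit point $z$ has $F_x\subset\overline{F_z}$ and
$F_z\subset\overline{F_x}$, by (C1) and (C3). So $F_z=F_x$ and $z=\Phi(x)$. By invariance
of domain $\Phi$ is a homeomorphism, and by Proposition \ref{conformal} it is conformal.

The last assertion holds because null conjugate points are conformally invariant and
$\AdS$ has none.
\end{proof}

\section{\label{sec4}Perspectives and open problems}

The conformal class is all that can be recovered from (A1)--(A5). Indeed, the net of
Proposition \ref{free} describes the conformally coupled field for every physical metric
$\Omega^{-2}g$ at once. To fix $\Omega$ one needs further input, such as a mass scale or
the Einstein equations. We also make no claim about localization behind horizons, where
entanglement wedges can give additional information \cite{sw}.

As in \cite{rehren,ribeiro}, the boundary net is defined here through the wedge algebras.
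Whether these are generated by boundary values of bulk fields is a separate question of
unique continuation \cite{dw,el}. Whenever they are, Theorem \ref{main} reconstructs the
bulk from the algebras of those boundary fields.

Weak duality enters only in the recovery of the algebras. Without it the geometry is
still determined, and Theorem \ref{main}(ii) places the algebras $\fC_\alpha$ between the
bulk net and its dual net. It would be interesting to classify the bulk theories which
share a boundary net in that case.

Finally, our theorem starts from a net which is known to come from a bulk, whereas
Definition \ref{spectrum} makes sense for any family $\fB(p,q)$. We leave open which
intrinsic conditions on $\fB$ make its spectrum a Lorentzian manifold.

\end{document}
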